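\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\de}{\partial}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

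\title[Lax hierarchies and Newton polygons]{Lax hierarchies and the Newton polygon of a difference operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37K10 (primary), 37K60, 39A70, 14M25, 52B20}
\keywords{Integrable lattices, Lax pairs, rational difference operators, 2D-Toda, Newton polygons.}

\begin{abstract}
We classify the spectral problems $\sum u_{ij}\la^jS^i\psi=0$, with $S$ the shift operator and $u_{ij}$ independent scalar or matrix fields, that admit a non-trivial local isospectral flow. Such a flow exists precisely when the support, viewed in the lattice it generates, is the set of all lattice points of a polygon with no interior lattice point and with a vertex that is neither leftmost nor rightmost. One flow then implies an infinite commuting hierarchy, and we give a basis of all flows modulo gauge. As a consequence we answer a question of Carpentier: a rational difference operator of non-zero order, with scalar or matrix coefficients, has a non-trivial support-preserving Lax flow if and only if the supports of its numerator and denominator are arithmetic progressions with the same difference. Apart from banded and rational operators, the classification contains exactly one further family.
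\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many classical integrable lattices are isospectral deformations of a difference operator. Let $S$ be the shift, $Su_n=u_{n+1}S$, and consider a monic operator of order $\ell$,
\[
L=S^{\ell}+\sum_{i\in I\setminus\{\ell\}}u^{(i)}S^i ,\qquad \ell=\max I,
\]
whose coefficients are independent fields. A Lax equation $\de L=[N,L]$ defines an evolution of these fields only if the commutator respects the finite set $I$, called the support of $L$. The supports $\{1,0,-1\}$, $\{1,-1\}$ and $\{1,-k\}$ give the Toda, Volterra and Bogoyavlensky hierarchies; see \cite{Ku} for the algebraic theory.

These supports are all arithmetic progressions, and Carpentier \cite{Ca} has recently shown that this is forced. He proves that a scalar operator with $\ell<0$, or with $\min I<0<\ell$, has infinitely many independent support-preserving Lax flows if and only if $I$ is an arithmetic progression. He then poses the following

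\begin{prob}[{\cite[Sections 1 and 5]{Ca}}]\label{prob}
Does this rigidity persist for rational difference operators, and for operators with matrix coefficients?
\end{prob}

On the side of existence much is known. Brini, Carlet and Rossi \cite{BCR} showed that the 2D-Toda flows preserve ratios $AB^{-1}$ of bidiagonal operators, by writing the flows on the two factors. This was extended to factors of any bandwidth in \cite{BCRR}. Further hierarchies, with constraints between numerator and denominator, were found by Adler and Postnikov \cite{AP}. What has been missing is a converse. The proof in \cite{Ca} first identifies all the auxiliary operators with truncated powers of $L$ and then studies the coefficients of high powers, so it depends both on the banded form of $L$ and on having infinitely many flows.

\subsection{Spectral problems and lattice polygons}

The eigenvalue problem for $AB^{-1}$ is the linear pencil $(A-\la B)\psi=0$. In this paper we allow any Laurent polynomial dependence on the spectral parameter,
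\begin{equation}\label{eq:D}
D\psi=0,\qquad D=\sum_{\sigma=(i,j)\in\Sigma}u_\sigma\,\la^jS^i ,
\end{equation}
where $\Sigma\subset\bbZ^2$ is finite and the $u_\sigma$ are independent $r\times r$ matrix fields. We determine all the local isospectral flows of all these problems.

The answer, stated in Section~\ref{sec:setup} as Theorem~\ref{thm:main}, depends only on the Newton polygon of $D$ and on how $\Sigma$ fills it. A non-trivial flow exists exactly when $\Sigma$ consists of all the lattice points of the polygon, none of them is interior, and some vertex is neither leftmost nor rightmost. In particular the spectral curve of a constant solution must have genus zero. This solves Problem~\ref{prob} (Theorem~\ref{thm:rat}). It also strengthens the rigidity theorem of \cite{Ca} in the scalar banded case, since a single flow now suffices.

The proof studies small oscillations around constant solutions. In Section~\ref{sec:symbol} we attach to a flow a function on the spectral curve, and show that its polar parts determine the flow up to gauge. In Section~\ref{sec:class} we prove that a non-trivial flow has many distinct frequencies for each wave number. Their number is measured by the area of the polygon and cannot exceed the number of fields, and this forces the shape of $\Sigma$. We then construct the hierarchies by one formula, which covers the rational reductions of 2D-Toda and one exceptional family. Section~\ref{sec:outlook} collects some open questions, and a lemma on lattice polygons is proved in the Appendix.

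\section{Difference spectral problems}\label{sec:setup}

\subsection{Lax flows and admissible supports}

Fix $r\ge1$ and a finite set $\Sigma\subset\bbZ^2$ not contained in a line. The entries of the matrices $u_{\sigma,n}$, for $\sigma\in\Sigma$ and $n\in\bbZ$, are independent variables. We put $u_\sigma=u_{\sigma,0}$ and $S(u_{\sigma,n})=u_{\sigma,n+1}$, and call the operator \eqref{eq:D} \emph{free}. We shall also need the \emph{monic} variant, in which the coefficients at two points of $\Sigma$ with different abscissae are set equal to $1$.

The substitution $u_{\sigma,n}\mapsto a_\sigma\cdot1$, with independent variables $a_\sigma$, restricts a polynomial to constant scalar fields. Let $\cO$ be the local ring of rational functions whose denominator does not vanish under this substitution. Let $\fm$ be its maximal ideal, and $f\mapsto\bar f$ the map onto its residue field $F=\bbC(a)$. Thus $\cO$ contains all difference polynomials. We set
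\[
\cB=\Mat_r(\cO),\qquad \cR=\cB[S^{\pm1},\la^{\pm1}],
\]
with $\la$ central, and we write coefficients on the left. Isospectral flows are described by triples, as in \cite{Ma}.

\begin{defn}
A \emph{Lax pair} is a pair $M,N\in\cR$ such that $ND-DM$ is supported in $\Sigma$. A \emph{Lax flow} is a $\bbC$-linear derivation $\de$ of $\cO$, commuting with $S$, such that
\begin{equation}\label{eq:lax}
\de D=ND-DM
\end{equation}
for some Lax pair. The flow is \emph{trivial} if one can take $M,N\in\cB$.
\end{defn}

Equation \eqref{eq:lax} expresses the compatibility of $D\psi=0$ with $\de\psi=M\psi$, and trivial flows are infinitesimal gauge transformations. In the free case every Lax pair defines a Lax flow.

Let $P$ be the convex hull of $\Sigma$, and $\Gamma$ the lattice generated by the differences of points of $\Sigma$. By a \emph{lattice point} we mean a point of the coset $\Sigma+\Gamma$. A vertex of $P$ is \emph{intermediate} if its abscissa is neither minimal nor maximal on $P$.

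\begin{defn}
The support $\Sigma$ is \emph{admissible} if it contains every lattice point of $P$, no lattice point is interior to $P$, and $P$ has an intermediate vertex.
\end{defn}

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] If $D$, free or monic, has a non-trivial Lax flow, then $\Sigma$ is admissible.
\item[(b)] Let $D$ be free and $\Sigma$ admissible. Then the space of Lax flows modulo trivial ones has the basis $\de_{v,k}$ given by \eqref{eq:flows}, where $v$ runs over the intermediate vertices and $k\ge1$. These flows commute modulo trivial flows.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:list}
Up to affine automorphisms of the lattice, a convex lattice polygon without interior lattice points is either a trapezoid of height one, possibly reduced to a triangle, or the triangle with vertices $(0,0),(2,0),(0,2)$; see \cite{Ra}. This lists the admissible supports. If such a polygon has a vertical edge of lattice length at least two, it has no intermediate vertex. Hence the vertical edges of an admissible polygon have lattice length one.
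\end{rmk}

\subsection{Normalizations and the spectral curve}

Multiplying $D$ on the right by a monomial, we may assume that the origin is a leftmost point of $\Sigma$. The ring $\cR$ is graded by $\bbZ^2/\Gamma$, so in \eqref{eq:lax} we may discard the terms of $M$ and $N$ outside $\Gamma$. Choose a basis $(p,s),(0,e)$ of $\Gamma$ with $p,e>0$, put $\La=\la^sS^p$, and rename $\la^e$ as $\la$. Until Section~\ref{sec:rat} we use these variables, and $\cR$ denotes $\cB[\La^{\pm1},\la^{\pm1}]$. Thus $\Gamma=\bbZ^2$, the operator $\La$ acts on coefficients as $S^p$, and
\[
D=\sum_{i=0}^dD_i(\la)\La^i,\qquad D_0,D_d\neq0 .
\]
We call $D_i$ the $i$-th column of $D$.

Modulo $\fm$ the operator $\La$ becomes a commuting variable $z$, and $D$ becomes the scalar Laurent polynomial $\bar D(z,\la)=\sum a_\sigma z^i\la^j$. The \emph{spectral curve} $C$ is its zero set in the two-dimensional torus. It is geometrically irreducible by Bertini's theorem. The non-zero roots of the columns and of the edge polynomials of $\bar D$ are simple, and different columns have no common non-zero root. All this holds in the monic case too, because a generic $\bar D$ is made monic by a rescaling
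\begin{equation}\label{eq:scale}
\bar D(z,\la)\mapsto c\,\bar D(\eta z,\la).
\end{equation}
Newton polygons add under multiplication, so a multiple of $\bar D$ supported in $\Sigma$ is a constant multiple. Applied to $\overline{\de D}=(\bar N-\bar M)\bar D$, this gives $\bar N-\bar M\in\Mat_r(F)$. In the monic case this matrix vanishes, and in the free case we remove it by subtracting a trivial flow. We assume from now on that
\[
\bar N=\bar M .
\]

Replacing $(M,N)$ by $(M-YD,N-DY)$ does not change the flow. We use this freedom as follows.

\begin{lem}\label{lem:red}
Let $(M,N)$ be a Lax pair in $\fm^k\cR$, $k\ge0$. There is $Y\in\fm^k\cR$ such that $M-YD$ and $N-DY$ contain no positive power of $\La$. With another $Y\in\fm^k\cR$ they contain no negative power of $\La$.
\end{lem}

\begin{proof}
Let $n>0$ be the highest power of $\La$ in $M$ or $N$. The coefficient of $\La^{d+n}$ in $ND-DM$ vanishes, so we can put
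\[
X=D_d^{-1}N_n=\La^d(M_n)\,\La^n(D_d)^{-1}.
\]
The Laurent polynomials $\det D_d$ and $\La^n(\det D_d)$ are coprime. Indeed they involve disjoint sets of variables, so a common non-zero root would lie in $\bbC$, and $\bar D_d$ has no such root. Hence $X$ is a Laurent polynomial in $\la$. The leading coefficient of $D_d$ is invertible in $\cB$, so the equation $D_dX=N_n$ shows recursively that the coefficients of $X$ lie in $\fm^k\cB$. The choice $Y=\La^{-d}X\La^n$ removes the terms of degree $n$ from both $M$ and $N$, and we iterate. Negative powers are removed in the same way, using $D_0$.
\end{proof}

\section{The symbol of a flow}\label{sec:symbol}

\subsection{Linearization and dispersionless limit}

We call $m=\frac1r\tr\bar M$ the \emph{symbol} of the Lax pair, and regard it as a function on $C$.

Let $\cW$ be the $F$-space of Laurent polynomials supported in $\Sigma$. Let $\cU\subset\cW$ consist of those with zero coefficient at the normalized points, so that $\cU=\cW$ in the free case. An element $W=\sum w_\sigma z^i\la^j$ of $\cU$ defines the derivation $\delta_W=\sum w_\sigma\,\de/\de a_\sigma$. We let it act on algebraic functions of $(a,\la)$ at fixed $\la$. For example, on $C$,
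\begin{equation}\label{eq:dz}
\delta_W\log z=-\frac{W}{z\bar D_z}.
\end{equation}

\begin{prop}\label{prop:lin}
Let $\de$ be a Lax flow with symbol $m$. There are $\Omega_t\in\End_F(\cU)[t^{\pm1}]$ and $T\in\End_F(\cU)$, depending only on $\de$, such that the following holds for $W\in\cU$ and $q=t^p$.
\begin{enumerate}
\item[(i)] If $\bar D(z,\la)=\bar D(qz,\la)=0$, then
\[
(\Omega_tW)(z,\la)=\big(m(qz,\la)-m(z,\la)\big)\,W(z,\la).
\]
\item[(ii)] On $C$ we have $\delta_Wm=\delta_{TW}\log z$.
\item[(iii)] The columns $0$ and $d$ of $\Omega_tW$ are $\la$-independent multiples of $\bar D_0$ and $\bar D_d$.
\end{enumerate}
\end{prop}

\begin{proof}
For the moment let the $w_\sigma$ be matrices. The substitution $u_{\sigma,n}=a_\sigma+\epsilon w_\sigma t^n$, with $\epsilon^2=0$, sends $f\in\cO$ to $\bar f+\epsilon f'$. Here $f'$ is linear in $w$, is a Laurent polynomial in $t$, and satisfies $\La(f)'=qf'$. Equation \eqref{eq:lax} gives
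\begin{equation}\label{eq:lin}
(\de D)'=\bar M(qz)\,W-W\bar M(z)+N'\bar D(z)-M'\bar D(qz),
\end{equation}
where we omit $\la$. For scalar $W$ put $\Omega_tW=\frac1r\tr(\de D)'$. Taking the trace of \eqref{eq:lin} proves (i).

At $t=1$ the substitution is a constant scalar one. So $\frac1r\tr M'$ and $\frac1r\tr N'$ both equal $\dot m$, the polynomial obtained by applying $\delta_W$ to the coefficients of $m$. Let $T$ be the derivative of $\Omega_t$ with respect to $\log q$ at $t=1$. Then
\[
TW\equiv zm_zW-\dot m\,z\bar D_z \pmod{\bar D}.
\]
On $C$ we have $\delta_Wm=\dot m-m_zW/\bar D_z$, and (ii) follows from \eqref{eq:dz}.

For (iii), use Lemma~\ref{lem:red} to remove the positive powers of $\La$. Then $\de D_d=N_0D_d-D_d\La^d(M_0)$ with $\bar N_0=\bar M_0$. For scalar $W$ this gives $(\de D_d)'=(N_0'-q^dM_0')\bar D_d$. The left side is supported in column $d$ of $\Sigma$, so the factor does not depend on $\la$. Column $0$ is treated likewise.
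\end{proof}

Property (i) is a dispersion law of the additive kind familiar from \cite{ZS}, and (ii) is the dispersionless Lax equation in Whitham form \cite{Kr}.

\subsection{Polar parts}

Each non-vertical edge of $P$ is an upper or a lower edge. At $\la=\infty$ the roots of $\bar D(\cdot,\la)$ are Puiseux series $z=\rho\la^{\alpha_E}(1+o(1))$. Here $E$ is an upper edge, $j+\alpha_Ei$ is constant on $E$, and $\rho$ is a non-zero root of the edge polynomial $\sum_{\sigma\in E}a_\sigma\rho^i$. We call these series the \emph{branches of $E$}. The lower edges have branches at $\la=0$ in the same way.

\begin{prop}\label{prop:polar}
For each upper edge $E$ there is $c_E\in\la\,\bbC[\la]$, and for each lower edge $E$ there is $c_E\in\la^{-1}\bbC[\la^{-1}]$, such that $m=c_E(\la)+O(1)$ on all the branches of $E$. The symbol has no other poles on the smooth completion of $C$.
\end{prop}

\begin{proof}
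By Lemma~\ref{lem:red}, $m$ agrees on $C$ with a polynomial in $z,\la^{\pm1}$, and also with a polynomial in $z^{-1},\la^{\pm1}$. So it has no pole where $\la\ne0,\infty$.

The roots $\rho$ are simple, so on a branch of $E$ the function $z\bar D_z$ has the order of the dominant monomials of $\bar D$. By \eqref{eq:dz} and Proposition~\ref{prop:lin}(ii), $\delta_Wm$ is bounded for every $W\in\cU$. Hence the coefficients of the polar part of $m$ lie in $\bbC$.

If $z$ and $qz$ are two branches of the same edge, then $q^{\pm1}$ is bounded, and so is $\Omega_t$. By Proposition~\ref{prop:lin}(i), $m(qz)-m(z)$ is an eigenvalue of $\Omega_t$, and is therefore bounded. Thus all the branches of $E$ have the same polar part. Monodromy in $\la$ permutes these branches, so the polar part contains only integer powers.
\end{proof}

\subsection{A criterion for triviality}

\begin{prop}\label{prop:triv}
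A Lax flow is trivial if and only if $c_E$ is the same for all upper edges, and the same for all lower edges.
\end{prop}

\begin{proof}
A trivial flow has a second Lax pair with constant symbol. Since $\Omega_t$ depends only on the flow, Proposition~\ref{prop:lin}(i) shows that $m$ takes the same value at all roots of $\bar D(\cdot,\la)$. So the polar parts agree.

Conversely, suppose that they agree, and call them $c_+$ and $c_-$. We proceed in three steps.

\emph{Order zero.} The function $m-c_+-c_-$ has no poles, so it is constant on $C$. Now put $t=1$ and $W=fG$ in \eqref{eq:lin}, with $f\in\cU$ and $G\in\Mat_r(\bbC)$. We find that multiplication by each entry of $[\bar M,G]$ preserves the image of $\cU$ in $F(C)$, which is a non-zero finite-dimensional space. These entries are therefore algebraic over $F$, hence constant. It follows that
\[
\bar M\equiv c_++c_-+\bar g\pmod{\bar D}
\]
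for some $g\in\cB$. The pairs $(c_\pm,c_\pm)$ and $(YD,DY)$ give the zero flow. Subtracting these and $(g,g)$, we may assume that $M,N\in\fm\cR$.

\emph{Higher orders.} Let $(M,N)$ be a Lax pair in $\fm^k\cR$, $k\ge1$. We claim that
\begin{equation}\label{eq:step}
(M,N)\equiv(g+YD,\;h+DY)\pmod{\fm^{k+1}\cR}
\end{equation}
for some $g,h\in\fm^k\cB$ and $Y\in\fm^k\cR$.

The $F$-space $\fm/\fm^2$ has a basis consisting of the off-diagonal entries of the $u_{\sigma,n}$, the differences $(u_{\sigma,n})_{ll}-(u_{\sigma,n})_{11}$ for $l>1$, and the differences $(u_{\sigma,n+1})_{11}-(u_{\sigma,n})_{11}$. The shift $\La$ acts $F$-linearly and permutes the monomials of degree $k$ in this basis freely. Writing $q$ for its action, we see that $\fm^k/\fm^{k+1}$ is a free $F[q^{\pm1}]$-module.

Take a matrix entry of $M$, the same entry of $N$, and one coordinate of each in a basis of this module. We obtain $\mu,\nu\in F[q^{\pm1},z^{\pm1},\la^{\pm1}]$ such that
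\[
\omega=\nu\,\bar D(z)-\mu\,\bar D(qz)
\]
is supported in $\Sigma$. Regard $\mu$ as a function on $C$ over the field $F(q)$. By Lemma~\ref{lem:red} it has no pole where $\la\neq0,\infty$. On a branch of an edge, $\mu=-\omega/\bar D(qz)$ is bounded, because $q\rho$ is not a root of the edge polynomial. So $\mu$ is constant on $C$, and the same holds for the coefficient of each power of $q$ in $\mu$. This gives $M\equiv g+YD$. After subtracting the Lax pair $(g+YD,DY)$ we have $\mu=0$. Then $\nu\bar D$ is supported in $\Sigma$, so $\nu$ does not depend on $z,\la$. This proves \eqref{eq:step}.

\emph{Passage to the limit.} By induction, for every $k$ there are $g_k,h_k\in\cB$ with
\begin{equation}\label{eq:approx}
M\in g_k+\cR D+\fm^k\cR,\qquad \de D\equiv h_kD-Dg_k\pmod{\fm^k\cR}.
\end{equation}
Let $\widetilde\cO$ be the localization of $\cO[\la]$ at $\fm[\la]$. Each of its elements involves finitely many variables, so $\bigcap_k\fm^k\widetilde\cO=0$. The matrices $D_0,D_d$ are invertible over $\widetilde\cO$. Hence, modulo left multiples of $D$, the operator $M$ has a unique remainder $g$ involving only $1,\La,\dots,\La^{d-1}$, and taking remainders preserves the powers of $\fm$.

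By \eqref{eq:approx}, $g\equiv g_k$ modulo $\fm^k$ for all $k$. So the coefficients of the positive powers of $\La$ in $g$ vanish, and so does $\de g/\de\la$. Thus $g\in\cB$. Choose $h\in\cB$ so that $\de D+Dg-hD$ has zero coefficient at the origin. Then $h\equiv h_k$ modulo $\fm^k$ for all $k$, and $\de D=hD-Dg$.
\end{proof}

\section{The classification}\label{sec:class}

\subsection{Counting frequencies}

Let $\de$ be a non-trivial Lax flow. By Proposition~\ref{prop:triv} there are two upper edges, or two lower edges, with $c_E\ne c_{E'}$. In particular $P$ has an intermediate vertex, and $d\ge2$. Consider the system
\begin{equation}\label{eq:modes}
\bar D(z,\la)=\bar D(qz,\la)=0,\qquad (z,\la)\in(\bbC^*)^2 ,
\end{equation}
and call $\varphi=m(qz,\la)-m(z,\la)$ the \emph{frequency} of a solution.

\begin{lem}\label{lem:distinct}
For generic complex $a$ and $q$, the solutions of \eqref{eq:modes} are simple, and their frequencies are non-zero and pairwise distinct.
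\end{lem}

\begin{proof}
Let $\cX$ be the variety of all $(a,q,z,\la)$ satisfying \eqref{eq:modes}, with $a\in\bbC^\Sigma$ and $q\ne0,1$. The abscissae of $\Sigma$ include $0$ and have greatest common divisor $1$, so the two equations are independent linear conditions on $a$. Hence $\cX$ is a vector bundle over a smooth irreducible base. Simplicity follows from generic smoothness.

The frequency is a rational function on $\cX$. In the monic case we extend it by the rescalings \eqref{eq:scale}; this is unambiguous, since the $c_E$ determine $m$ up to an additive constant.

Generically $\cX$ parametrizes ordered pairs of distinct roots of $\bar D(\cdot,\la)$, so $(a,\la)$ are local coordinates. Along a pair of branches of $E$ and $E'$, both $\varphi$ and $\la\,\de_\la\varphi$ are unbounded, whereas $\la\,\de_\la\log q$ tends to $\alpha_{E'}-\alpha_E\ne0$. Since $\cX$ is irreducible, we conclude three things. First, $\varphi\not\equiv0$. Second, $(a,q)$ are also local coordinates at a generic point. Third, the group velocity
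\[
\gamma=\frac{\de_\la\varphi}{\de_\la\log q}
\]
depends non-trivially on $q$. As $T$ depends only on $a$, the operator $T-\gamma$ is generically invertible.

Define a covector on $\cW$ by $\theta(W)=\delta_W\log q$, using \eqref{eq:dz} at the two roots. Identify a variation $\rd a$ with an element of $\cU$. By Proposition~\ref{prop:lin}(ii),
\begin{align}
\rd\varphi&=\gamma\,\rd\log q+\theta\big((T-\gamma)\,\rd a\big),\label{eq:dphi}\\
\rd\log q&=\theta(\rd a)+\theta(\la\bar D_\la)\,\rd\log\la.\label{eq:dq}
\end{align}

Suppose that two solutions $(z_1,\la_1)$ and $(z_2,\la_2)$, depending analytically on $(a,q)$, have identical frequencies. By \eqref{eq:dphi} they have the same $\gamma$, and then the same $\theta$ on $\cU$. Now $\theta$ vanishes on $\bar D$ and $z\bar D_z$, which together with $\cU$ span $\cW$. So the two covectors agree on $\cW$. By \eqref{eq:dq}, $\la_2=\zeta\la_1$ for a constant $\zeta$.

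We thus have two roots $z_1,z_1'$ of $\bar D(\cdot,\la)$ and two roots $z_2,z_2'$ of $\bar D(\cdot,\zeta\la)$ with
\begin{equation}\label{eq:ratio}
z_1'/z_1=z_2'/z_2
\end{equation}
identically in $(a,\la)$. This identity is invariant under \eqref{eq:scale}, so we may let all the $a_\sigma$ vary. By the irreducibility of $\cX$, we can continue it analytically to a point where $\bar D=\bar D_0+\bar D_dz^d$, with generic $\bar D_0,\bar D_d,\la$, and where $z_1'/z_1=\exp(2\pi\sqrt{-1}/d)$. On this locus put
\[
\eta=z_2/z_1,\qquad \chi_i=\bar D_i(\zeta\la)/\bar D_i(\la)\quad(i=0,d),
\]
so that $\eta^d\chi_d=\chi_0$. Here \eqref{eq:dz} reads $\de\log z/\de a_{ij}=z^i\la^j/(d\,\bar D_0)$. Differentiating \eqref{eq:ratio} with respect to $a_{ij}$ gives
\begin{equation}\label{eq:char}
\eta^i\zeta^j=\chi_0
\end{equation}
for all $(i,j)\in\Sigma$ with $0<i<d$. There is at least one such point, and for it $\chi_0^{d-i}\chi_d^{\,i}=\zeta^{jd}$.

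The functions $\chi_0$ and $\chi_d$ involve disjoint sets of the $a_\sigma$, so neither depends on $a$. This means that $\chi_i=\zeta^j$ for every $(i,j)\in\Sigma$ with $i=0,d$. Hence \eqref{eq:char} holds on all of $\Sigma$. As $\Gamma=\bbZ^2$, we get $\eta=\zeta=1$, and the two solutions coincide.
\end{proof}

For $i=0,d$, let $n_i$ be the number of points of $\Sigma$ in column $i$. Let $\ell_i\ge0$ be the length of the segment they span, and $b_i\geq 1$ the distance to the nearest other non-empty column. Write $\Vol$ for twice the Euclidean area.

\begin{prop}\label{prop:ineq}
If $D$ has a non-trivial Lax flow, then
\begin{equation}\label{eq:ineq}
\Vol(P)-\ell_0b_0-\ell_db_d\;\le\;|\Sigma|-n_0-n_d .
\end{equation}
\end{prop}

\begin{proof}
We first show that the left side is the number of solutions of \eqref{eq:modes}. In the toric surface of $P$, the two equations define distinct irreducible curves which avoid the torus-fixed points and have intersection number $\Vol(P)$. For generic $q$ they do not meet on the divisor of a non-vertical edge. On $z=0$ they meet at the $\ell_0$ non-zero roots of $\bar D_0$. At each of these the first curve is transverse to $z=0$, and $\bar D(qz)-\bar D(z)$ is $z^{b_0}$ times a unit. So each contributes $b_0$. Likewise $z=\infty$ contributes $\ell_db_d$.

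Let $\cW_0\subset\cW$ consist of the polynomials whose columns $0$ and $d$ are proportional to $\bar D_0$ and $\bar D_d$ respectively. It has dimension $|\Sigma|-n_0-n_d+2$, and it contains the image of $\Omega_t$ by Proposition~\ref{prop:lin}(iii).

By Proposition~\ref{prop:lin}(i) and Lemma~\ref{lem:distinct}, the evaluations at the solutions of \eqref{eq:modes} are eigen-covectors of $\Omega_t$ with distinct non-zero eigenvalues. They are therefore linearly independent on the image of $\Omega_t$, and hence on $\cW_0$. They all vanish on the two independent elements $\bar D(z)$ and $\bar D(qz)$ of $\cW_0$. So their number is at most $\dim\cW_0-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We have shown that $P$ has an intermediate vertex and that \eqref{eq:ineq} holds. By Lemma~\ref{lem:polygon}, $\Sigma$ is admissible.
\end{proof}

\begin{rmk}
If $P$ has no vertical edge, the last step is just Pick's formula. Inequality \eqref{eq:ineq} then says that the number of lattice points of $P$, with the interior ones counted twice, is at most $|\Sigma|$.
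\end{rmk}

\subsection{Construction of the hierarchy}

Let $D$ be free and $\Sigma$ admissible. Denote by $(\cdot)_+$ the part of non-negative degree in $\La$. We use the Adler map \cite{Ad}
\[
\mathcal J(X)=(DX)_+D-D(XD)_+ .
\]
We say that a term $f\la^{-j}\La^{-i}$, with $f\in\cB$, is \emph{located} at $x=(i,j)$. Let $U_\sigma$ be the term of $D$ with exponent $\sigma$, and write $i_\sigma$ for the abscissa of $\sigma$. For a single term $X$ located at $x$ we have
\begin{equation}\label{eq:adler}
\mathcal J(X)=\sum_{i_{\sigma'}<i_x\le i_\sigma}\big(U_\sigma XU_{\sigma'}-U_{\sigma'}XU_\sigma\big).
\end{equation}
This vanishes unless $0<i_x\le d$. The exponent $\sigma+\sigma'-x$ of a summand is the reflection of $x$ in the midpoint of the chord $[\sigma',\sigma]$, and its abscissa lies between those of $\sigma'$ and $\sigma$. So if $x$ is on or below the lower boundary of $P$, all the exponents of $\mathcal J(X)$ are on or above that boundary. If $x$ is on or above the upper boundary, they are all on or below it.

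Let $v$ be an intermediate vertex on the upper boundary; for a lower vertex replace $\la$ by $\la^{-1}$ throughout. Choose $\alpha$ such that $j+\alpha i$ attains its maximum on $P$ only at $v$. Complete $\cR$ by allowing series along which $j+\alpha i\to-\infty$. In this ring $D$ has a two-sided inverse $R$, given by the geometric series around $U_v$.

Fix $k\ge1$ and consider the terms of $\la^kR$ located in the strip $0<i\le d$. Let $X$ be the sum of those located on or below the lower boundary of $P$, and $Y$ the sum of the others. The sum $X$ is finite. By admissibility and Remark~\ref{rmk:list}, no lattice point lies strictly between the two boundaries. So all the terms of $Y$ are located on or above the upper boundary.

Since $\mathcal J(\la^kR)=0$, we have $\mathcal J(X)=-\mathcal J(Y)$. This operator is therefore supported in $P\cap\bbZ^2=\Sigma$, and
\begin{equation}\label{eq:flows}
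\de_{v,k}D=(DX)_+D-D(XD)_+
\end{equation}
defines a Lax flow. For it $\bar N=\bar M$ is scalar.

\begin{prop}\label{prop:symb}
For the flow $\de_{v,k}$ we have $c_E=\la^k$ if $E$ is an upper edge to the left of $v$, and $c_E=0$ for all other non-vertical edges.
\end{prop}

\begin{proof}
The symbol is $(\bar X\bar D)_+$. Write $y^\sigma=z^i\la^j$. On $C$, a term located at $x$ contributes a constant multiple of
\[
y^{-x}\sum_{i_\sigma\ge i_x}a_\sigma y^\sigma=-y^{-x}\sum_{i_{\sigma'}<i_x}a_{\sigma'}y^{\sigma'} .
\]
On a branch at $\la=0$, the order of growth of $y^\sigma$ is a linear function $\beta(\sigma)$ which decreases with $j$. Let $\sigma,\sigma'$ maximize $\beta$ in the two sums. The contribution has order at most $\min(\beta(\sigma),\beta(\sigma'))-\beta(x)$. For a term of $X$ this is non-positive, because $x$ lies on or below the chord $[\sigma',\sigma]$. So $c_E=0$ for the lower edges.

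In the same way $(\bar Y\bar D)_+$ is bounded on the branches at $\la=\infty$. Split $\bar R=\bar R_++\bar R_-$ into non-negative and negative powers of $z$. Then
\[
(\bar X\bar D)_++(\bar Y\bar D)_+=\la^k\,(1-\bar R_+\bar D)=\la^k\,\bar R_-\bar D .
\]
If $E$ is to the left of $v$, then $\alpha_E<\alpha$. The series $\bar R_+$ then converges formally on the branches of $E$, and the expression equals $\la^k$. If $E$ is to the right of $v$, then $\bar R_-$ converges, and the expression vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
To each intermediate vertex attach the jump $c_E-c_{E'}$ between the edges on its left and on its right. By Proposition~\ref{prop:triv}, a flow is trivial exactly when all its jumps vanish. By Proposition~\ref{prop:symb}, the only jump of $\de_{v,k}$ is at $v$. It equals $\la^k$ for an upper vertex and $\la^{-k}$ for a lower one. In view of Proposition~\ref{prop:polar}, the $\de_{v,k}$ form a basis modulo trivial flows.

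The commutator of two of them is a Lax flow with
\[
M=\de_1M_2-\de_2M_1+[M_2,M_1],\qquad N=\de_1N_2-\de_2N_1+[N_2,N_1].
\]
Both derivations map $\cO$ into $\fm$, and $\bar M_1,\bar M_2$ are scalar. So $\bar M=\bar N=0$, and the commutator is trivial by Proposition~\ref{prop:triv}.
\end{proof}

\subsection{Rational and matrix operators}\label{sec:rat}

We return to the original variables and to Problem~\ref{prob}. Let $A$ and $B$ be monic difference operators in $S$, with supports $I$ and $J$ and orders $i_A\ne i_B$. Their other coefficients are independent $r\times r$ matrix fields. Put $L=AB^{-1}\in\cB((S^{-1}))$.

A \emph{support-preserving flow} of $L$ is a derivation $\de$ of $\cO$, commuting with $S$, such that $\de L=[N,L]$ for some $N\in\cB[S^{\pm1}]$. It is trivial if it conjugates all the fields by a constant matrix. For $r=1$ this means $\de=0$.

\begin{thm}\label{thm:rat}
Let $r\ge1$ and $|I|,|J|\ge2$. The following are equivalent.
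\begin{enumerate}
\item[(i)] $L$ has a non-trivial support-preserving flow.
\item[(ii)] $I$ and $J$ are arithmetic progressions with the same difference.
\item[(iii)] $L$ has infinitely many linearly independent support-preserving flows.
\end{enumerate}
In the banded case $B=1$, a single non-trivial flow forces $I$ to be an arithmetic progression.
\end{thm}

\begin{proof}
The equation $\de L=[N,L]$ says that
\[
M:=A^{-1}(NA-\de A)=B^{-1}(NB-\de B).
\]
The Laurent polynomials $\bar A,\bar B$ are coprime. So the Sylvester system for $UA+VB=1$ is invertible modulo $\fm$, and has a solution $U,V\in\cB[S^{\pm1}]$. Hence $M=UAM+VBM$ is a finite difference operator, and $\de$ is a Lax flow of the monic pencil $D=A+\la B$.

If $\de D=hD-Dg$ with $g,h\in\cB$, the two normalized coefficients give $h=S^{i_A}(g)=S^{i_B}(g)$. Then $g=h$ is a constant matrix. So the two notions of triviality agree.

The support of $D$ is $(I\times\{0\})\cup(J\times\{1\})$. If the flow is non-trivial, Theorem~\ref{thm:main}(a) shows that both rows contain all the lattice points between their ends. They are therefore progressions whose difference $\kappa$ generates the horizontal sublattice of $\Gamma$. This proves that (i) implies (ii), and also the last assertion.

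Assume (ii), and put $\widetilde L=B^{-1}A$. Let $k\in\bbZ$ be such that $k(i_A-i_B)$ is a positive multiple of $\kappa$. As in \cite{BCR,BCRR}, set
\[
\de_kA=(L^k)_+A-A(\widetilde L^k)_+,\qquad \de_kB=(L^k)_+B-B(\widetilde L^k)_+ ,
\]
with projections now taken in $S$. The exponents of $\de_kA$ lie in $i_A+\kappa\bbZ$ and are at least $\min I$. They are smaller than $i_A$, because $L^kA=A\widetilde L^k$ lets us replace the positive parts by minus the negative parts. The same applies to $B$. So $\de_k$ is well defined, and $\de_kL=[(L^k)_+,L]$.

The symbol of a non-trivial linear combination of the $\de_k$ is a non-constant polynomial in the commuting variable corresponding to $S$. It is unbounded on the branches of the edge joining $(i_A,0)$ to $(i_B,1)$, and bounded on those of the two horizontal edges. One horizontal edge is upper and the other is lower, so the combination is non-trivial by Proposition~\ref{prop:triv}. This proves (iii). Finally (iii) implies (i), since the trivial flows form a finite-dimensional space.
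\end{proof}

\subsection{Pencils of higher degree}

For differential operators, a Schr\"odinger potential that is polynomial of any degree in $\la$ carries a hierarchy of local flows \cite{AF}. The direct analogue on the lattice fails already for
\[
D=S+\la^2+u\la+w+vS^{-1}.
\]
The point $(0,1)$ is interior to the Newton polygon, so by Theorem~\ref{thm:main}(a) this operator has no non-trivial Lax flow.

The trapezoids of Remark~\ref{rmk:list} give operators which are linear pencils in suitable monomial coordinates. The remaining triangle gives an exceptional family, with one member for each way of placing it in $\bbZ^2$ without a vertical edge. The simplest is
\[
D=\la^2+\la\,(vS+xS^{-1})+uS^2+w+yS^{-2},
\]
where we take $r=1$ and have divided by the coefficient of $\la^2$. The first flow \eqref{eq:flows} has $X=1$. Writing $f_n=S^n(f)$ and $\tau=vx_1-xv_{-1}$, and restoring the normalization, it reads $\de D=[D_+,D]-\tau D$. Explicitly,
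\begin{align*}
\de u&=-\tau u, & \de v&=ux_2-xu_{-1}-\tau v,\\
\de w&=uy_2-yu_{-2}-\tau w, & \de x&=vy_1-yv_{-2}+x(w-w_{-1})-\tau x,\\
\de y&=y(w-w_{-2})-\tau y.
\end{align*}
By Theorem~\ref{thm:main}(b), this system belongs to an infinite hierarchy which commutes modulo gauge.

\section{Outlook}\label{sec:outlook}

Our classification concerns local flows of operators whose coefficients are independent scalars or independent full matrices. Two natural extensions remain open.

First, one may prescribe a separate support for each matrix entry. This class contains the Kasteleyn operators of \cite{GK}, whose spectral curves have arbitrary genus, so we do not expect the genus zero condition to survive. Constant fields need no longer be stationary, and the frequency count would have to be carried out along a flow on the Jacobian.

Second, one may impose algebraic relations among the coefficients, as in \cite{AP}. It would be interesting to know whether all the resulting hierarchies come from symmetries of the spectral curve.

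Finally, the exceptional triangle is the toric diagram of $\bbC^3/(\bbZ_2\times\bbZ_2)$. The rational reductions of 2D-Toda are related in \cite{BCRR} to the Gromov--Witten theory of toric Calabi--Yau threefolds whose diagrams are trapezoids. One may ask whether the exceptional hierarchy plays the same role for this orbifold.

\appendix
\section{A lemma on lattice polygons}

\begin{lem}\label{lem:polygon}
Suppose that $\Gamma=\bbZ^2$, that $P$ has an intermediate vertex, and that \eqref{eq:ineq} holds. Then $\Sigma$ is admissible.
\end{lem}

\begin{proof}
For $i=0,d$, join the points of $\Sigma$ in column $i$ to one point of $\Sigma$ in the nearest non-empty column. This gives two fans with disjoint interiors, consisting of $n_i-1$ triangles of total volume $\ell_ib_i$. Extend them to a triangulation of $P$ with vertex set $\Sigma$.

Let $\iota$ be the number of points of $\Sigma$ interior to $P$. By Euler's formula there are $|\Sigma|+\iota-2$ triangles. So $|\Sigma|-n_0-n_d+\iota$ triangles lie outside the fans, and their total volume is the left side of \eqref{eq:ineq}. Hence $\iota=0$, and each of these triangles has volume one. A lattice triangle of volume one contains no lattice points other than its vertices. It therefore suffices to show that $\ell_i\ge1$ implies $\ell_i=b_i=1$.

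By symmetry take $i=0$, and write $\ell=\ell_0$, $b=b_0$. Let $w=(0,0)$ and $w'=(0,\ell)$ be the ends of the column, and $v=(b,y)$ the apex of the fan. The point $v$ is on the boundary of $P$, and after a reflection we may assume that it is on the upper boundary. As $0<b<d$, there is a triangle of the triangulation below the segment $[w,v]$. It lies outside both fans, and its third vertex is $x=(b+s,y')$ with $s\ge0$. Its volume is
\[
y(b+s)-by'=1 .
\]
By convexity $x$ lies on or below the line $w'v$, that is, $by'\le y(b+s)-\ell s$. So $\ell s\le1$, and there are two cases.

If $s=0$, then $b=1$ and $y'=y-1$. Both $v$ and $x$ are boundary points, so the vertical chord of $P$ at abscissa $1$ has length one. The length of the vertical chord is a concave function of the abscissa, equal to $\ell$ at $0$ and non-negative at $d\ge2$. If $\ell\ge2$, this forces $\ell=d=2$, and the function is affine. Then $P$ has no intermediate vertex, a contradiction. So $\ell=1$.

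If $s=1$, then $\ell=1$ and $y\equiv1\pmod b$. After an integral shear we have $v=(b,1)$ and $x=(b+1,1)$, and so $P$ lies in $j\le1$. Suppose that $b\ge2$. Then the point $(1,0)$ is not in $\Sigma$ and lies in neither fan, so it is not in $P$. But any point $(i,j)\ne w$ of $\Sigma$ with $j\le0$ has $i\ge b$, and together with $w$ and $v$ it spans a triangle containing $(1,0)$. Hence there is no such point, and $P$ is the triangle with vertices $(0,0),(0,1),(d,1)$. This has no intermediate vertex, a contradiction. So $b=1$.
\end{proof}

\end{document}
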